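\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[a4paper, hmargin=3.0cm, tmargin=3.2cm, bmargin=3.2cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\ind}{\operatorname{ind}}

\subjclass[2020]{58J20, 19K56, 55R40, 58J50}

\begin{document}

\title[An explicit nullhomotopy]{An explicit nullhomotopy for the
index of the odd signature operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ebert's theorem that the odd signature
operator of an oriented bundle $E \to B$ of closed odd-dimensional
manifolds has trivial index in $K^1(B)$. By the Cauchy-Schwarz
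inequality, the first positive eigenvalue of the Hodge Laplacian is a
continuous function on $B$. One formula then contracts the map that
represents the index. The argument is integral and works over every
paracompact base. It does not use the cohomology of the fibres, the
kernel bundle, spectral perturbation theory or Kuiper's theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}

By the Madsen-Weiss theorem \cite{MW}, the stable rational cohomology
of mapping class groups is freely generated by fibre integrals of
characteristic classes of the vertical tangent bundle. In odd
dimensions, some of these fibre integrals vanish on every bundle.
Ebert traced this back to the following result.

\begin{thm}[Ebert \cite{Eb1}]\label{main}
Let $f: E \to B$ be a smooth oriented fibre bundle with closed
odd-dimensional fibres over a paracompact space. Let $D$ be the family
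of odd signature operators of a fibrewise Riemannian metric. Then
$\ind(D) = 0 \in K^1(B)$.
\end{thm}

Here $K^1$ is representable $K$-theory, so the universal bundle over
$B\Diff^+(M)$ is included. With the Atiyah-Singer theorem, Ebert
deduces that $f_!(\cL(T_vE)) = 0$ for the Hirzebruch $\cL$-class, and
that the Madsen-Weiss theorem has no direct analogue for
$3$-manifolds. These deductions need only the statement of Theorem
\ref{main}, and we do not repeat them.

The index is the homotopy class of the Cayley transform
$(D-i)(D+i)^{-1}$, a map from $B$ to the group $G$ of invertible
operators of the form $1 + \text{compact}$. To contract this map, we
move the number $i$ in the numerator to $-i$. All that is needed is a
place to cross the real axis which avoids the spectrum and depends
continuously on the point of $B$. There is a canonical one.

\begin{thm}\label{explicit}
In the situation of Theorem \ref{main}, let $\gamma(b)$ be the square
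root of the smallest positive eigenvalue of the Hodge Laplacian of the
fibre $E_b$. Then $\gamma: B \to (0,\infty)$ is continuous, and
\[
u_t(b) = \bigl(D_b - z_t(b)\bigr)(D_b+i)^{-1}, \qquad
z_t(b) = \tfrac{1}{2}(1-|t|)\gamma(b) + it,
\]
defines a homotopy $B \times [-1,1] \to G$ from the constant map
$u_{-1} = 1$ to the Cayley transform $u_1$.
\end{thm}

Let us compare this with earlier work. The proof in \cite{Eb1} has
four steps.
\begin{enumerate}
\item The Hodge isomorphism with cohomology shows that
$\dim \ker D_b$ is constant.
\item Hence the kernels form a vector bundle, the projection $P$ onto
them is continuous, and $D$ can be deformed to the invertible family
$D+P$.
\item Functional calculus deforms an invertible family to a family of
involutions.
\item The relevant space of involutions is a homogeneous space of the
unitary group, and Kuiper's theorem shows that it is contractible.
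\end{enumerate}
The later paper \cite{Eb2} relies on the same constant rank criterion
and attributes it to Hitchin. Steps (3) and (4) can be shortened by
known means, for instance by the suspension formula of Atiyah and
Singer, as in \cite{Iv}. This gives the shortest earlier proof that I
know. It retains steps (1) and (2), and step (2) is a result of
perturbation theory: from the constant rank one derives a locally
uniform spectral gap, and from the gap the continuity of $P$.
Topological counterparts of Theorem \ref{main}, in $KO[\frac12]$ and
in $L$-theory, are proved by Randal-Williams \cite{RW} with
considerably more machinery.

The proof below uses none of the four steps. The gap comes directly
from the fact that the exterior derivative does not depend on the
metric. We never count the harmonic forms or form a bundle out of
them, and the only thing that moves during the homotopy is a scalar.
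The only analysis we quote is the spectral and regularity theorem for
a single elliptic operator.

The ingredients have a history of their own. Proposition
\ref{comparison} is the case of the first eigenvalue in a comparison
principle of Cheeger and Dodziuk \cite{Dod}; see also
\cite[\S 1]{Lott}. This case needs no minimax argument, and we prove
it in full. Douglas and Kaminker \cite[\S 2]{DK}, following Melrose
and Piazza \cite{MP}, record that a continuous real function avoiding
the spectrum forces the index to vanish. The description of the index
by the Cayley transform is standard; see for example Prokhorova
\cite{Pro}. The contribution of this note is to combine these ideas
into a direct proof of Theorem \ref{main}, which I have not seen done
elsewhere.

\subsection{Outline of the paper}

Section \ref{background} recalls the definition of the index and
checks that it agrees with the one in \cite{Eb1}. Section
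\ref{proofsection} contains the whole proof. Section \ref{remarks}
consists of remarks on which the proof does not depend.

\section{Background material on index theory}\label{background}

\subsection{Elliptic operators}\label{elliptic}

Let $Q$ be a formally self-adjoint elliptic differential operator of
order one on a closed Riemannian manifold. We use the following
textbook facts \cite[Ch.~III, \S 5]{LM}. The operator $Q$ is
self-adjoint on $L^2$, with the first Sobolev space $W^1$ as its
domain, and it has compact resolvent. So its spectrum is a discrete
set of real eigenvalues of finite multiplicity, and $L^2$ has an
orthonormal basis of eigensections. The eigensections are smooth, and
if $Q\alpha$ is smooth, then so is $\alpha$.

\subsection{The family index}\label{familyindex}

Let $H$ be a separable infinite-dimensional complex Hilbert space. Let
$G$ be the group of invertible operators $u$ on $H$ with $u-1$
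compact, in the norm topology. It is homotopy equivalent to
$U(\infty)$ \cite{Pal}, so $K^1(B) = [B,G]$.

Let $E \to B$ be a smooth bundle of closed manifolds of positive
dimension over a paracompact space. Let $D = (D_b)$ be a family of
operators as in \ref{elliptic}. As usual, in local trivializations the
metrics and the coefficients of $D_b$ depend continuously on $b$ in
the $C^\infty$-topology. The $L^2$-spaces of the fibres form a Hilbert
bundle with strongly continuous unitary transition functions. Such a
bundle has a trivialization, unique up to homotopy \cite{DD, ASeg}. We
fix one and regard the $D_b$ as operators in $H$.

The compact operators $(D_b+i)^{-1}$ depend norm continuously on $b$.
In a local trivialization coming from $E$, this holds because
$D_b + i: W^1 \to L^2$ is a norm continuous family of isomorphisms.
Conjugation by a strongly continuous family of unitaries preserves the
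norm continuity of a family of compact operators, so it holds in $H$
as well. The \emph{index} of $D$ is
\begin{equation}\label{defindex}
\ind(D) = \bigl[\, b \mapsto (D_b-i)(D_b+i)^{-1} \,\bigr] \in [B,G].
\end{equation}

This is the class considered in \cite{Eb1}. There one starts from the
bounded family $F = ADA^*$, where $A$ is an invertible elliptic
operator of order $-\frac12$. We may take $A = (1+D^2)^{-1/4}$, so
that $F = \theta_0(D)$ with $\theta_0(x) = x(1+x^2)^{-1/2}$. The map
by which Atiyah and Singer \cite{AS} pass from self-adjoint Fredholm
operators to the unitary group sends such an $F$ to $-\exp(\pi i F)$.
The Cayley transform is $-\exp(\pi i \theta_1(D))$ with
$\theta_1 = \frac{2}{\pi}\arctan$. Both functions tend to $\pm 1$ at
$\pm\infty$, so linear interpolation between them gives a homotopy of
maps $B \to G$.

\section{The index of the odd signature operator}\label{proofsection}

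\subsection{The signature operator}

Let $M$ be a closed oriented manifold of dimension $n = 2m-1$, which
we may assume to be nonempty. Let $\cA^*(M)$ be the space of smooth
complex differential forms. A Riemannian metric $g$ determines the
$L^2$-product on forms, the adjoint $d^*$ of $d$ and the Hodge
Laplacian $\Delta = (d+d^*)^2$. We add a subscript when the metric has
to be specified. Since $d^2=0$, the Laplacian commutes with $d$, and
the images of $d$ and $d^*$ are orthogonal.

The odd signature operator \cite[\S 4]{APS} is the formally
self-adjoint elliptic operator on forms of even degree given by
\[
D\phi = i^m(-1)^{p+1}({\ast}d - d{\ast})\phi,
\qquad \phi \in \cA^{2p}(M).
\]
In odd dimensions ${\ast}{\ast} = 1$, and
$d^* = (-1)^k{\ast}d{\ast}$ on $k$-forms. The forms ${\ast}d\phi$ and
$d{\ast}\phi$ have degrees $2(m-p-1)$ and $2(m-p)$. Applying $D$ twice
therefore gives
\begin{equation}\label{square}
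D^2\phi = (d{\ast}d{\ast} - {\ast}d{\ast}d)\phi = \Delta\phi.
\end{equation}
We need nothing else about $D$.

\subsection{The spectral gap}

Let $\gamma(g)>0$ be the square root of the smallest positive
eigenvalue of $\Delta_g$ on $\cA^*(M)$. Every nonzero eigenvalue of
$d+d^*$ has absolute value at least $\gamma(g)$. By \eqref{square},
the same is true of $D$.

\begin{lem}\label{primitive}
Every exact form $\psi$ can be written as $\psi = d\alpha$ with
$\|\alpha\|_g \leq \|\psi\|_g/\gamma(g)$.
\end{lem}

\begin{proof}
A form in the kernel of $d+d^*$ is killed by $d^*$, so it is
orthogonal to $\psi$. Expand $\psi$ in eigenforms of $d+d^*$ and
divide by the eigenvalues. This yields a solution of
$(d+d^*)\alpha = \psi$ with the stated bound, and $\alpha$ is smooth
by \ref{elliptic}. The form $d^*\alpha = \psi - d\alpha$ lies in the
images of both $d^*$ and $d$, so it is zero.
\end{proof}

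\begin{prop}\label{comparison}
Let $g$ and $h$ be metrics on $M$, and let $c \geq 1$ be such that
$c^{-1}\|\omega\|_g \leq \|\omega\|_h \leq c\|\omega\|_g$ for all
forms $\omega$. Then
\[
c^{-2}\gamma(g) \leq \gamma(h) \leq c^2\gamma(g).
\]
\end{prop}

\begin{proof}
Choose $\psi \neq 0$ with $\Delta_h\psi = \gamma(h)^2\psi$. If
$d\psi \neq 0$, replace $\psi$ by $d\psi$; thus we may assume that
$\psi$ is closed. Then $dd_h^*\psi = \gamma(h)^2\psi$. It follows that
$\psi$ is exact and that $\|d_h^*\psi\|_h = \gamma(h)\|\psi\|_h$.

Exactness does not depend on the metric, so Lemma \ref{primitive}
applies to $\psi$ and the \emph{other} metric $g$. It gives
$\psi = d\alpha$ with $\|\alpha\|_h \leq c^2\|\psi\|_h/\gamma(g)$. By
the Cauchy-Schwarz inequality,
\[
\|\psi\|_h^2 = \langle d\alpha,\psi\rangle_h
= \langle \alpha, d_h^*\psi\rangle_h
\leq c^2\,\frac{\gamma(h)}{\gamma(g)}\,\|\psi\|_h^2 .
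\]
This is the first inequality. The second follows by exchanging $g$
and $h$.
\end{proof}

\subsection{The vanishing theorem}

\begin{proof}[Proof of Theorems \ref{explicit} and \ref{main}]
Near a point $b_0 \in B$, trivialize $E$, so that the fibre metrics
become a continuous family $g_b$ on one manifold $M$. Given $a>1$, we
have $a^{-2}g_{b_0} \leq g_b \leq a^2 g_{b_0}$ for all $b$ near $b_0$.
The $L^2$-norms on forms then differ by a factor of at most
$c = a^{3n/2}$. Since $a$ can be taken arbitrarily close to $1$,
Proposition \ref{comparison} shows that $\gamma$ is continuous at
$b_0$.

Hence $z_t(b)$ is continuous in $(b,t)$. The identity
\[
u_t(b) = 1 - \bigl(z_t(b)+i\bigr)(D_b+i)^{-1}
\]
shows that $u_t(b)-1$ is compact and norm continuous in $(b,t)$.

The number $z_t(b)$ is never in the spectrum of $D_b$. For $t \neq 0$
it is not real, and for $t=0$ it lies strictly between $0$ and
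$\gamma(b)$. So $u_t(b)$ is invertible and belongs to $G$.

Finally, $z_{\pm 1} = \pm i$. Thus $u_{-1} = 1$, while $u_1$ is the
map in \eqref{defindex}. Therefore $\ind(D)=0$.
\end{proof}

\section{Remarks and the one-dimensional case}\label{remarks}

\subsection{The Fredholm picture}

The conclusion does not depend on the use of the Cayley transform. In
the model of \cite{Eb1}, the operators
\[
F_s = \bigl(D - \tfrac{s}{2}\gamma\bigr)(1+D^2)^{-1/2},
\qquad 0 \leq s \leq 1,
\]
form a homotopy of self-adjoint Fredholm families. The family $F_0$
defines the index, and $F_1$ is invertible. One can finish with
Eilenberg's swindle. The sum $S = F_1 \oplus F_1 \oplus \cdots$ is
invertible, hence again a Fredholm family, and $F_1 \oplus S \cong S$.
The index is additive, so $\ind(F_1) = 0$.

\subsection{Circle bundles}

On a circle of length $\ell$, the operator $D = -i\frac{d}{dx}$ has
spectrum $\frac{2\pi}{\ell}\bZ$. So $\gamma = 2\pi/\ell$, and the path
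$z_t$ crosses the real axis at $\pi/\ell$.

The circle also shows where the proof uses more than the symbol of
$D$. Following Lusztig \cite{Lus}, twist $D$ by the flat line bundle
with holonomy $e^{i\vartheta}$ and let the holonomy run around the
unit circle. With a suitable sign convention the spectrum is
$(2\pi\bZ + \vartheta)/\ell$, so the family has spectral flow $\pm 1$
and nonzero index. Here $\gamma = |\vartheta|/\ell$ for
$0 < |\vartheta| \leq \pi$, but $\gamma = 2\pi/\ell$ at
$\vartheta=0$. Proposition \ref{comparison} does not apply, because
the differential, and with it the space of exact forms, now varies
with the parameter.

\subsection{The real index}

In dimensions $4r+1$, the operator $-iD$ is real and skew-adjoint, and
its index in $KO^{-1}(B)$ can be nonzero \cite{Eb1}. This is
consistent with the proof above, because the shifted operator
$-i(D-\frac12\gamma)$ is not real.

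\end{document}
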